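\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Exchange}{\textsc{Exchange}}

\title{A Distance-Sensitive Reconfiguration Algorithm\\ for Sliding Cube-Shaped Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sliding cube model, a connected set of $n$ lattice cubes changes shape by moving one cube at a time while the others stay connected. It is known that $O(n^2)$ moves suffice between any two overlapping configurations. More precisely, a number of moves proportional to the sum of the coordinates of all cubes suffices. These bounds do not improve when the two configurations are close to each other.

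We show that $O(n\delta)$ moves suffice in every fixed dimension $d\ge3$, where $\delta$ is the bottleneck matching distance between the configurations. It follows that $O(nk)$ moves suffice if they differ in $k<n$ cubes, and that $O(W+n\sqrt W)$ moves suffice if their earth mover's distance is $W$. All three bounds are tight. They come from a single bound that never exceeds the sum of coordinates by more than a constant factor, and can be smaller by a factor of order $n$. All cubes stay within constant distance of the common bounding box.
\end{abstract}

\section{Introduction}

A \emph{modular robot} consists of many identical units, called \emph{modules}, that change its shape by moving over one another. In the \emph{sliding cube model} of Fitch, Butler, and Rus~\cite{FBR}, the modules are cells of the cubic lattice. In one move, a module slides along two other modules or turns around an edge of one, and the stationary modules must be connected. The basic question is how many moves it takes to turn one configuration of $n$ modules into another.

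In the plane, Dumitrescu and Pach~\cite{DP} proved that $O(n^2)$ moves suffice, and Moreno and Sacrist\'an~\cite{MS} obtained an in-place version. Akitaya et al.~\cite{compacting} reduced the bound to $O(nP)$, where $P$ is the larger of the two bounding box perimeters.

Three dimensions are harder, because it can happen that no module on the outside is free to move~\cite{hiding}. Abel, Akitaya, Kominers, Korman, and Stock~\cite{AAKKS} overcame this obstacle and proved a bound of $O(n^2)$ in every fixed dimension $d\ge 3$. Independently, Kostitsyna et al.~\cite{KOPPSS} showed how to compact a configuration with a number of moves proportional to the sum of its coordinates. The best bound we know of for two arbitrary configurations $C,C'\subseteq\mathbb N^3$ is due to Akitaya, Korman, and Stock~\cite{AKS}:
\begin{equation}\label{eq:old}
O\Big(\sum_{c\in C}\|c\|_1+\sum_{c\in C'}\|c\|_1\Big).
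\end{equation}
More recent work gives worst-case optimal schedules for parallel moves, and shows that minimizing the number of sequential moves is log-APX-hard~\cite{parallel}.

These algorithms all pass through a line or a compact shape, so they cannot profit from any similarity between $C$ and $C'$. The sum in~\eqref{eq:old} is always $\Omega(n^{4/3})$. It is $\Omega(n^2)$ whenever $C$ has extent $\Omega(n)$, even if $C'$ differs from $C$ in one module. A natural measure of similarity is the \emph{bottleneck distance} $\delta$: the least number such that $C$ and $C'$ can be matched with no pair more than $\delta$ apart. Parallel schedules of length $O(\delta)$ are known in more permissive planar models, either without a connectivity constraint~\cite{DFKMS} or for sufficiently thick configurations~\cite{FKKRS}.

\paragraph*{Contribution}
We prove that every term of~\eqref{eq:old} can be capped at $\delta$, with no assumption on the shapes (Theorem~\ref{thm:main}). In particular $O(n\delta)$ moves suffice. For overlapping configurations $\delta\le 2n$, so this contains the main theorem of~\cite{AAKKS}. For bounded $\delta$ it gives a linear number of moves. Corollary~\ref{cor:main} derives bounds in terms of the symmetric difference and the earth mover's distance.

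Section~\ref{sec:framework} shows that sliding cubes can simulate a relaxed model in which any number of modules may share a cell. Sections~\ref{sec:exchange} and~\ref{sec:pinch} solve the problem in that model, and Section~\ref{sec:lower} gives matching lower bounds.

Several ingredients have precedents. We use the procedure \textsc{LocateAndFree} of~\cite{AAKKS} to obtain a constant number of helper modules, as was done in~\cite{AKS}; such helpers are the ``musketeers'' of~\cite{musketeers}. Scaffolds, and chains of moves that pass a hole through a solid region, are established techniques (see~\cite{AAKKS,AKS}). Our courier is a variant of the tile-carrying robot studied by Becker et al.~\cite{becker}. Lemma~\ref{lem:jump} is related to the teleportation lemma of~\cite{parallel}, which relocates a module of a subconfiguration $S$ with makespan $2^{O(|S|)}$.

\section{Preliminaries: The Sliding Cube Model}

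Fix $d\ge3$. All constants depend only on $d$. A \emph{cell} is a point of $\Z^d$, distances are measured in the $\ell_1$ norm $\|\cdot\|$, and cells at distance $1$ are \emph{adjacent}. A \emph{walk} is a sequence of cells in which consecutive cells are adjacent, and a \emph{square} is a $4$-cycle of cells. A \emph{configuration} is a finite, nonempty, connected set of cells, which we call \emph{occupied} cells or \emph{modules}. We write $X+a$ and $X-a$ for adding and removing a cell.

A module $a\in X$ is \emph{nonarticulate} if $X-a$ is a configuration. For $|X|\ge2$ such a module exists, and $a$ is nonarticulate whenever its occupied neighbors lie in one connected subset of $X-a$. A nonarticulate module $a$ can \emph{move} to an empty cell $b$ in two ways:
\begin{itemize}
\item by a \emph{slide}, if there is a square $a,b,b',a'$ in which the \emph{supports} $a',b'$ are occupied;
\item by a \emph{rotation} about $c$, if there is a square $a,c,b,e$ with $c$ occupied and $e$ empty.
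\end{itemize}
Moves are reversible. Besides the fact that any two configurations of the same size $n\ge2$ can be transformed into each other~\cite[Theorem~1]{AAKKS}, we need the following.

\begin{proposition}[Abel et al.~\cite{AAKKS}]\label{prop:known}
Let $Y$ be a configuration.
\begin{enumerate}
\item[(a)] If $a$ and $b$ are adjacent to $Y$ and lie in the unbounded component of its complement, then $O(|Y|)$ moves of a single module transform $Y+a$ into $Y+b$.
\item[(b)] Let $j<|Y|$ be a constant, and let $y\in Y$ have maximal first coordinate. Then $O(|Y|)$ moves transform $Y$ into $Y_0\cup\{y+e_1,\dots,y+je_1\}$, where $Y_0\ni y$ is a configuration inside the bounding box of $Y$. All modules stay within distance $O(1)$ of that box.
\end{enumerate}
\end{proposition}

In the numbering of the arXiv version of~\cite{AAKKS}, part (a) follows from Corollary~1. Part (b) describes the first $j$ iterations of Algorithm~2, which are analyzed in Lemmas~6--8.

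For configurations $C,C'$ of equal size, the \emph{bottleneck distance} and the \emph{earth mover's distance} are
\[
\delta=\min_\pi\max_{c\in C}\|c-\pi(c)\|,\qquad W=\min_\pi\sum_{c\in C}\|c-\pi(c)\|,
\]
where $\pi$ ranges over the bijections from $C$ to $C'$. Connectivity makes $\delta$ insensitive to a few badly matched modules.

\begin{lemma}\label{lem:hall}
Let $|C|=|C'|=n$ and let $h\ge1$ be an integer. If some matching between $C$ and $C'$ has at least $\max\{n-h,1\}$ pairs, each at distance at most $h$, then $\delta\le3h$.
\end{lemma}
\begin{proof}
Write $N_t(A)$ for the set of cells within distance $t$ of $A$. By connectivity, every nonempty $A\subseteq C$ has $|N_h(A)\cap C|\ge\min\{n,|A|+h\}$, and likewise in $C'$. If $|N_h(A)\cap C|\ge|A|+h$, then at least $|A|$ of these cells are matched, so $|N_{2h}(A)\cap C'|\ge|A|$. Otherwise $N_h(A)\supseteq C$. Then $N_{2h}(A)$ contains all matched cells of $C'$, and hence $N_{3h}(A)\supseteq C'$. Hall's theorem completes the proof.
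\end{proof}

\section{Reconfiguration Framework}\label{sec:framework}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be configurations of $n\ge2$ modules with bottleneck distance $\delta$, and let $z$ be any cell. Then $C$ can be reconfigured into $C'$ with $O(\sigma)$ moves, where
\[
\sigma=\sum_{c\in C}\min\{\delta,\|c-z\|\}+\sum_{c\in C'}\min\{\delta,\|c-z\|\}\ \le\ 2n\delta .
\]
All modules stay within distance $O(1)$ of the bounding box of $C\cup C'$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $k=|C\setminus C'|<n$, then $O(nk)$ moves suffice. In all cases, $O(W+n\sqrt W)$ moves suffice.
\end{corollary}
\begin{proof}
Assume $C\ne C'$. Matching the common cells to themselves gives $\delta\le3k$ by Lemma~\ref{lem:hall}. Now take a matching of total length $W$, whose shortest pair has length at most $W/n$. If $W\le n^2$, let $h=\lceil\sqrt W\rceil$. The shortest pair has length at most $h$, and fewer than $h$ pairs are longer than $h$, so $\delta\le3h$. If $W>n^2$, then $\delta\le W/n+2n\le3W/n$.
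\end{proof}

The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:pinch}. In this section we dispose of the free-space constraints.

\subsection{Structural Properties}

We begin with a solid shape that can send a module to any adjacent cell, whatever surrounds it. The \emph{level} of a cell $x$ is $\sum_i\max\{|x_i|-1,0\}$. Let $B$ be the set of cells of level at most $2$, and call $B(p)=p+B$ the \emph{ball} at $p$. A cell is \emph{straight} if exactly one of its coordinates has absolute value at least $2$. Moving a coordinate toward $0$ never raises the level. If $p$ and $p'$ are adjacent, every cell of $B(p')$ is in or adjacent to $B(p)$.

\begin{lemma}\label{lem:hole}
The set $B$ stays connected when one cell or two adjacent cells are removed. Moreover, let $X$ be a configuration containing all of $B$ except one cell $y$, and let $w$ be a neighbor of $y$ of level at most $1$. Then $w$ can slide to $y$.
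\end{lemma}
\begin{proof}
The core $\{-1,0,1\}^d$ is $3$-connected. A straight cell of $B$ has three otherwise disjoint paths to the core in $B$: head for the core directly, or do so after one sideways step in either of two other coordinates. One of these paths survives. Any other cell of $B$ outside the core has two nonadjacent straight neighbors, and one of them survives. This proves the first claim.

All neighbors of $w$ lie in $B$, so $w$ is nonarticulate by the first claim. Choose a coordinate in which $w$ and $y$ agree, and shift both cells one unit toward $0$ in it (in either direction if it is $0$). The shifted cells lie in $B$ and support the slide.
\end{proof}

\begin{lemma}\label{lem:emit}
Let $X\supseteq B(p)$ be a configuration and $x$ an empty cell adjacent to $B(p)$. Then $O(1)$ moves transform $X$ into $X+x-p$.
\end{lemma}
\begin{proof}
Let $p=0$, so that $x$ has level $3$. A cell of level $3$ that is not straight has at least two neighbors in $B$. Hence, by Lemma~\ref{lem:hole}, a module of level $2$ is nonarticulate unless it is adjacent to an occupied straight cell of level $3$. A straight cell of level $2$ has exactly one straight neighbor of level $3$, and other cells of level $2$ have none. We first move a module of level $2$ to $x$.

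Suppose $x$ is not straight. Let $i$ maximize $|x_i|$, and let $j\ne i$ satisfy $|x_j|\ge2$. Moving the $i$th coordinate of $x$ one unit toward $0$ gives a cell $y$ of level $2$ that is not straight. So $y$ is nonarticulate. It slides to $x$, supported by the shifts of $x$ and $y$ toward $0$ in coordinate $j$.

Suppose $x$ is straight, and let $y$ be its neighbor in $B$. Choose a unit vector $u\perp x-y$ such that $x+u$ is straight. If $x+u$ is occupied, then $y$ slides to $x$ with supports $y+u$ and $x+u$; it is nonarticulate because $x$ is empty. If $x+u$ is empty, then $y+u$ is nonarticulate and rotates about $y$ to $x$.

The resulting hole has level $2$. It is joined to $0$ by a path of cells of level at most $1$, and Lemma~\ref{lem:hole} moves it along that path.
\end{proof}

For a walk $P$, let $B(P)$ be the union of the balls at its cells.

\begin{lemma}\label{lem:tunnel}
Let $P=(p_0,\dots,p_\ell)$ be a walk and $Y\supseteq B(P)$ a configuration. Let $a$ and $b$ be distinct empty cells adjacent to $B(p_0)$ and $B(p_\ell)$, respectively. Then $O(\ell+1)$ moves transform $Y+a$ into $Y+b$.
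\end{lemma}
\begin{proof}
Put $Z=Y+a+b$. Lemma~\ref{lem:emit} transforms $Y+a$ into $Z-p_\ell$. Lemma~\ref{lem:hole} moves the hole along $P$, which gives $Z-p_0$. Lemma~\ref{lem:emit} in reverse then gives $Y+b$.
\end{proof}

In these lemmas, only cells in or adjacent to the balls are changed. The next lemma says that one extra module never obstructs a move.

\begin{lemma}\label{lem:lift}
Suppose one move transforms $Y$ into $Y'$, and let $x\notin Y$ be adjacent to $Y$. Then at most three moves transform $Y+x$ into $Y'+x'$ for some $x'\notin Y'$ adjacent to $Y'$.
\end{lemma}
\begin{proof}
Let the move go from $a$ to $b$, and let $S=Y-a$. We first make $x$ adjacent to $S$. If it is not, then $x$ is adjacent to $a$ and all its other neighbors are empty. If $a$ has a neighbor $c\in S$ with $c-a\perp x-a$, slide $x$ to $x+c-a$, which is adjacent to $c$. Otherwise the only neighbor of $a$ in $S$ is opposite to $x$. In that case rotate $x$ about $a$ in any direction, after which either $x$ is adjacent to $S$ or the previous case applies.

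Now $a$ is nonarticulate in $Y+x$. If $x=b$, we already have $Y'+a$. If the move is a rotation with square $a,c,b,e$ and $x=e$, slide $x$ to $b$ with supports $a,c$, which again gives $Y'+a$. In all other cases the original move is still valid and gives $Y'+x$.
\end{proof}

\subsection{Simulating a Courier}

A \emph{courier state} $(V,P)$ consists of a configuration $V$ and a walk $P=(p_0,\dots,p_t)$ with $p_t\in V$. We think of a courier who stands at $p_t$ and has come along $P$. A \emph{courier step} does one of the following:
\begin{itemize}
\item it appends to $P$ a cell of $V$ adjacent to $p_t$; or
\item it adds to $V$, or deletes from $V$, a cell adjacent to $p_t$, leaving $V$ connected.
\end{itemize}

We represent such a state with $n$ modules by filling the cells that the courier has passed most recently. The \emph{stamp} of $x\in B(P)$ is the largest $i$ with $x\in B(p_i)$. Rank the cells of $B(P)$ by decreasing stamp, breaking ties lexicographically. The \emph{cargo} $A$ consists of the $n-|V|$ highest ranked cells of $B(P)\setminus V$, and we put $\Phi(V,P)=V\cup A$. This is defined when $|B(P)\setminus V|\ge n-|V|$, a condition that courier steps preserve. Let $\kappa=2|B|$.

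\begin{lemma}\label{lem:courier}
Suppose $\Phi(V,P)$ is defined, and courier steps lead from $(V,P)$ to $(V',P')$ with the size of the cargo always between $\kappa$ and $q$. Then $\Phi(V,P)$ is a configuration, and $O(q|P'|)$ moves transform it into $\Phi(V',P')$. Only cells in or adjacent to $B(P')$ are changed.
\end{lemma}
\begin{proof}
Consider any of the states, with the courier at $p_t$. The cargo contains $B(p_t)\setminus V$. If $a\in A$ has stamp $\tau<t$, then $a$ is adjacent to $B(p_{\tau+1})$, and every cell of $B(p_{\tau+1}),\dots,B(p_t)$ is either in $V$ or ranked above $a$. Consequently:
\begin{quote}
$(*)$ The union of $V$, an initial segment of $A$ containing $B(p_t)\setminus V$, and any subset of a ball centered next to $p_t$ is connected.
\end{quote}
In particular $\Phi$ is connected. Adding or deleting a neighbor of $p_t$ only transfers that cell between $A$ and $V$, so it requires no move.

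Suppose $p_{t+1}$ is appended, and let $E$ be the set of empty cells in $B(p_{t+1})$. The ball $B(p_{t+1})$ goes to the top of the ranking, and the other cells keep their order. So the cargo gains $E$ and loses the $|E|$ lowest ranked cells of $A\setminus B(p_{t+1})$. None of these is in $B(p_t)$, because $|A|\ge2|B|$. We vacate them in order, lowest first, filling one cell of $E$ each time. Let $a$ be the next one, with stamp $\tau<t$. The current configuration without $a$ is connected by $(*)$, and it contains $B(p_{\tau+1}),\dots,B(p_t)$. Each cell of $E$ is adjacent to $B(p_t)$. Thus Lemma~\ref{lem:tunnel} performs the transfer in $O(t-\tau)$ moves.

Charge this transfer to the indices $\tau+1,\dots,t$. A cell can enter the cargo only while it lies in the courier's current ball. So if $a$ charges $i$, then $a$ was in the cargo in the first state whose walk had reached index $i$. No cell charges the same index twice, since a vacated cell gets a new stamp when it is refilled. Hence each index is charged at most $q$ times.
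\end{proof}

To start the simulation we must gather the cargo without disturbing $V$. Proposition~\ref{prop:known}(b) may rearrange many modules, so we apply it, let the courier work, and then undo it.

\begin{lemma}\label{lem:jump}
There is a constant $n_0$ with the following property. Let $X$ and $X'$ be configurations of $n$ modules that contain a common configuration $V$ with $|V|\ge n_0$. Then $O(n(n-|V|))$ moves transform $X$ into $X'$, within distance $O(1)$ of the bounding box of $X\cup X'$.
\end{lemma}
\begin{proof}
Choose $b\in X'\setminus V$ adjacent to $V$. If $b\notin X$, take a module $a$ farthest from $V$ in the adjacency graph of $X$, which is nonarticulate, and relocate it to $b$. Then add $b$ to $V$ and repeat. So it suffices to transform $Y+a$ into $Y+b$ in $O(|Y|)$ moves, where $|Y|\ge n_0$ and $a,b$ are empty cells adjacent to $Y$.

Translate so that $0$ is a module of $Y$ with maximal first coordinate. Let $\ell=\kappa+d+1$, let $P=(4e_1,\dots,(\ell+3)e_1)$, and put $j=|B(P)|$ and $n_0=j+1$. The set $B(P)$ lies in the slab $1\le x_1\le\ell+6$ and contains the \emph{axis} $\{e_1,\dots,(\ell+6)e_1\}$. Apply Proposition~\ref{prop:known}(b) to $Y$. Then use part (a) repeatedly to move the tip of the chain to the cells of $B(P)$ off the axis, in order of their distance from the axis. When its turn comes, each such cell has an occupied neighbor nearer to the axis and an empty ray pointing away from it, so part (a) applies. After $O(|Y|)$ moves we have $Y^*=Y_0\cup B(P)$.

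By Lemma~\ref{lem:lift}, $O(|Y|)$ moves transform $Y+a$ into some $Y^*+a^*$, and likewise $Y+b$ into some $Y^*+b^*$. It remains to connect these two configurations. Let $V^*$ consist of $Y_0$, the axis, and at most two paths in $B(P)$ leading from the axis, chosen so that $a^*$ and $b^*$ are adjacent to $V^*$. Each path needs at most $d+1$ cells off the axis, so $|B(P)\setminus V^*|\ge2\ell-2(d+1)\ge\kappa$.

We have $Y^*+a^*=\Phi(V^*+a^*,P)$. Let the courier walk in $V^*$ to a neighbor of $a^*$ and delete $a^*$, walk to a neighbor of $b^*$ and add $b^*$, and finally return and traverse $P$ again. The last state is represented by $Y^*+b^*$. The cargo has constant size, so Lemma~\ref{lem:courier} uses $O(|Y|)$ moves. Everything happens within distance $O(1)$ of the bounding box of $Y$.
\end{proof}

\subsection{Simulating Stacked Modules}

A \emph{stacked configuration} is a finite multiset of cells, called \emph{tokens}, whose support is connected, together with a \emph{cursor} on an occupied cell. In a \emph{stack step} the cursor goes to an adjacent cell. Either it goes alone, and then the new cell must be occupied, or it carries one token with it. The support must be connected after the step. Stack steps are reversible. Note that a token can be carried along any walk, provided that the other tokens have connected support and the walk stays on or next to that support.

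\begin{lemma}\label{lem:leash}
Suppose $N$ stack steps lead from a configuration $V$ to a configuration $V'$, each with one token per cell. Then $O(N)$ courier steps lead from $V$ to $V'$. The courier's configuration always has $|V|$ or $|V|+1$ cells, all of them visited by tokens.
\end{lemma}
\begin{proof}
Keep the courier at the cursor, and let $X$ be the courier's configuration. We maintain a bijection that gives each token a \emph{home} in $X$. Each token also has a \emph{leash}, which is a walk in $X$ from its home to its current position. Initially all leashes have length $0$. The support lies in $X$, so the courier can follow the cursor when it moves alone.

When a token is carried to a cell $b$, append $b$ to its leash. If $b\in X$, the courier just follows. Otherwise the courier adds $b$ and steps onto it. Exactly one cell $f$ of $X+b$ is now not a home; at first $f=b$. As long as $f$ lies on some leash, make $f$ the home of that token, discard the part of the leash before $f$, and let $f$ be the token's old home. Each round shortens a leash, so the process ends.

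At that point $f$ lies on no leash, and in particular $f\ne b$. The set $X+b-f$ is connected, because leashes join all its cells to the connected support. If the leashes were shortened by $L$ in total, the discarded parts form a walk of length $L$ from $b$ to $f$ in $X+b$. The courier follows a shortest path from $b$ to a neighbor of $f$, deletes $f$, and returns, in $O(L)$ steps.

Leashes grow by at most $N$ in total, so there are $O(N)$ courier steps. At the end $X\supseteq V'$ and $|X|=|V'|$, whence $X=V'$.
\end{proof}

\section{\textsc{Exchange}-based Algorithm}\label{sec:exchange}

We now work with stacked configurations, and assume for the moment that some spare tokens are available. Let $\lambda=10(2d+1)$.

\begin{lemma}\label{lem:exchange}
Let $I$ be a set of $m$ indices, let $o\in I$, and let $r\ge1$ be an integer. Let $v,v'\colon I\to\Z^d$ have connected images and satisfy $\|v(i)-v'(i)\|\le r$ for all $i$. Start with one token at $v(i)$ for each $i$, and with $\lambda r$ spare tokens and the cursor at $v(o)$. Then $O(r(m+r))$ stack steps lead to the corresponding state for $v'$. No token leaves the bounding box of $v(I)\cup v'(I)$. If $v(o)=v'(o)$, this cell is occupied throughout.
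\end{lemma}

We build the target piece by piece from nearby source tokens. Taking those tokens breaks the source into many parts, and each part must be tied to what has been built. There are far too few spare tokens for that, so every part pays for its own connection with tokens taken from its far end.

\paragraph*{Pieces}
Let $T$ be a tree on $I$, rooted at $o$, in which neighboring nodes have equal or adjacent images under $v$ and all degrees are at most $2d+1$. To obtain one, take a spanning tree of $v(I)$ with one index per cell, and attach the other indices of each cell as a path. Define $T'$ from $v'$ in the same way. Fix a preorder of each tree. The \emph{top} of a subtree is its node nearest to the root.

Put $s=(2d+1)r$ and $K=3s$, so that there are $10s$ spare tokens. Repeatedly split off a smallest subtree that is closed under descendants and has at least $r$ nodes. This partitions each tree into at most $m/r+1$ connected \emph{pieces} of at most $s$ nodes.

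For pieces $Q$ of $T$ and $Q'$ of $T'$, let $f(Q,Q')=|Q\cap Q'|$. The row and column sums of $f$ are the sizes of the pieces. While the bipartite graph of positive entries has a cycle, add and subtract $1$ alternately around it until an entry vanishes. This standard operation preserves the sums and leaves $O(m/r+1)$ positive entries. Call $Q$ and $Q'$ \emph{partners} if $f(Q,Q')>0$ at the end. Partners share an index, so
\begin{equation}\label{eq:near}
\|v'(i)-v(u)\|\le(s-1)+r+s<K
\end{equation}
whenever $i\in Q'$ and $u$ is a node of $Q$ or a child of one.

\paragraph*{Invariant}
Over time, pieces of $T'$ are \emph{built} and edges of $T$ between pieces are \emph{cut}. The built nodes form a subtree of $T'$ containing $o$, and we call their cells built as well. The components of $T$ without the cut edges are the \emph{branches}. Each branch $Z$ has an \emph{anchor} $\alpha(Z)$, which is a built cell at distance less than $K$ from the cell of the top of $Z$. The last $\min\{K,|Z|\}$ nodes of $Z$ in preorder are \emph{absent}, and its other nodes are \emph{present}. Between operations, the tokens are placed as follows.
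\begin{enumerate}
\item There is one token at $v'(i)$ for each built node $i$ of $T'$.
\item There is one token at $v(i)$ for each present node $i$ of $T$.
\item Each branch $Z$ has a \emph{fund}. If $|Z|>K$, the fund has $K$ tokens. One lies on each cell of a shortest path from $\alpha(Z)$ to the top of $Z$, called the \emph{tether}, and the rest lie on $\alpha(Z)$. If $|Z|\le K$, the fund lies on $\alpha(Z)$ and has $|Z|$ tokens, minus those already withdrawn. Withdrawals are made only from branches that consist of one piece.
\item The remaining tokens form the \emph{reserve}. They lie, with the cursor, on a built cell called the \emph{base}.
\end{enumerate}
The present nodes of a branch are a prefix in preorder, so they form a subtree that contains the top or is empty. Hence the support is connected.

To \emph{erect a scaffold} on a connected set $\Gamma$ containing the base, we place one reserve token on each cell of $\Gamma$, in breadth-first order from the base. To \emph{dismantle} it we reverse this order, which is legal whenever the other tokens have connected support containing the base. Both take $O(|\Gamma|^2)$ steps.

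\begin{algorithm}[ht]
\caption{$\Exchange(v,v',o)$}\label{alg:exchange}
\begin{algorithmic}[1]
\FOR{each piece $Q'$ of $T'$, in the preorder of their tops}
\STATE Move the reserve to the top of $Q'$, which becomes the base, and build $Q'$ from it.\label{ln:build}
\STATE If $Q'$ is the first piece, set up the fund of the single branch $T$.\label{ln:init}
\FOR{each partner $Q$ of $Q'$}
\STATE Cut every uncut edge of $T$ between $Q$ and another piece.\label{ln:cut}
\STATE Withdraw $f(Q,Q')$ tokens from the fund of $Q$ into the reserve.\label{ln:withdraw}
\ENDFOR
\ENDFOR
\STATE Move the reserve to $v'(o)$.\label{ln:end}
\end{algorithmic}
\end{algorithm}

The procedure is given as Algorithm~\ref{alg:exchange}. The column sums of $f$ ensure that the reserve is back to $10s$ tokens after each iteration of the outer loop, so it has at least $9s=3K$ tokens in lines~\ref{ln:cut} and~\ref{ln:withdraw}.

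\subsection{Cutting an Edge}

Suppose line~\ref{ln:cut} cuts the edge from a node $u$ to its parent. This splits a branch $Z$ into an upper branch $Z_0$ and a lower branch $Z_1$ with top $u$. We set $\alpha(Z_0)=\alpha(Z)$ and let $\alpha(Z_1)$ be the base, which is allowed by~\eqref{eq:near}. Absent nodes remain absent, since no node gains successors in its branch. Let $D$ be the set of nodes that become absent. Then
\begin{equation}\label{eq:D}
|D|=\min\{K,|Z_0|\}+\min\{K,|Z_1|\}-\min\{K,|Z|\}\le K .
\end{equation}

\begin{lemma}\label{lem:cut}
The invariant can be restored in $O\big(K^2+\sum_{x\in D}\operatorname{dist}_T(x,u)\big)$ steps, without changing the size of the reserve.
\end{lemma}
\begin{proof}
Erect a scaffold on the union $\Gamma$ of the following three sets:
\begin{itemize}
\item a shortest path from the base to $v(u)$;
\item the cells of the $K$ nearest proper ancestors of $u$ in $Z$, or of all of them if there are fewer;
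\item if $|Z_0|\le K$, a shortest path from the top of $Z$ to $\alpha(Z)$, namely the tether if $Z$ has one.
\end{itemize}
If $|Z_0|\le K$, the second set includes the top of $Z$. So $\Gamma$ is connected, and $|\Gamma|\le3K$.

Take the nodes $x\in D$ in reverse preorder. Carry the token of $x$ along the tree path to $u$, and from there along $\Gamma$ to the base. At all times, the nodes that still have tokens form a prefix of $Z_0$ and a prefix of $Z_1$. The first prefix is held by the old tether and the second by the scaffold, so the other tokens have connected support.

The route is occupied, for the following reason. The proper ancestors of $x$ in its new branch still have their tokens. Every further node of the tree path is $u$ or an ancestor of $u$. The proper ancestors of $u$ in $Z$ that have no token are absent nodes of $Z_0$, and they form a path going up from the parent of $u$. There are at most $K$ of them, so they are covered by $\Gamma$.

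If $|Z_0|>K$, then $Z_0$ keeps the fund of $Z$. Otherwise $Z_0$ has no present nodes and the whole fund of $Z$ lies on $\Gamma$. In that case, collect $|Z_0|$ of its tokens on $\alpha(Z)$ and carry the others to the base. By~\eqref{eq:D}, in both cases the base has received exactly $\min\{K,|Z_1|\}$ tokens. They form the fund of $Z_1$. If $|Z_1|>K$, lay its tether along the first path of $\Gamma$. Finally, dismantle the scaffold.
\end{proof}

\subsection{Algorithm Analysis}

A single cut may fetch tokens from far away, but the total distance is small.

\begin{lemma}\label{lem:trips}
Over all cuts, each edge of $T$ lies on at most $2K$ of the tree paths from a node $x\in D$ to $u$.
\end{lemma}
\begin{proof}
Consider the edge from a node $w$ to its parent. Let $T_w$ consist of $w$ and its descendants; it is an interval in preorder. A path that uses the edge has exactly one of $x,u$ in $T_w$.

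First suppose $x\in T_w$ and $u\notin T_w$. Let $a$ be the number of nodes in the branch of $w$ that come after $T_w$. This branch has $\min\{c,\max\{K-a,0\}\}$ absent nodes in $T_w$, where $c$ is its number of nodes in $T_w$. The cut does not change $c$. So the number of such nodes $x$ in this cut is at most the increase of $\max\{K-a,0\}$. Since $a$ never increases, these increases add up to at most $K$.

Now suppose $x\notin T_w$ and $u\in T_w$. The branch of the parent of $w$ loses only nodes of $T_w$. Its nodes after $T_w$ keep all their successors, so $x$ precedes $w$. Let $c$ be the number of nodes of this branch that precede $w$, and let $b$ be the number of its other nodes. Then $\min\{c,\max\{K-b,0\}\}$ of its absent nodes precede $w$. The cut does not change $c$, and $b$ never increases. Again the total is at most $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
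In the first iteration, erect a scaffold on a shortest path from $v(o)$ to $v'(o)$. Carry the other spare tokens to $v'(o)$ and build the first piece, from its top downward. Set $\alpha(T)=v'(o)$. Carry the tokens of the absent nodes of $T$, in reverse preorder, along $T$ and the scaffold to $v'(o)$. Lay the tether along the scaffold if $m>K$, and dismantle the scaffold from the end $v(o)$. This takes $O(r(m+r))$ steps and establishes the invariant.

In later executions of line~\ref{ln:build}, the reserve follows the path in $T'$ from the previous top to the next one. All nodes of this path except the last are already built. The tops are visited in preorder, so these paths have total length at most $2m$. Moving the reserve therefore costs $O(rm)$ steps overall, including line~\ref{ln:end}. Building a piece costs $O(r^2)$ steps.

There are at most $m/r$ cuts. By Lemmas~\ref{lem:cut} and~\ref{lem:trips}, they cost $O(rm)$ steps in total.

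In line~\ref{ln:withdraw}, the piece $Q$ is a branch with at most $s\le K$ nodes, so its fund lies on $\alpha(Q)$. The row sums of $f$ guarantee that the fund has enough tokens. By~\eqref{eq:near}, the anchor is at distance less than $2K$ from the base. We erect a scaffold on a shortest path to it, carry the tokens over, and dismantle the scaffold. This costs $O(r^2)$ steps for each of the $O(m/r+1)$ pairs of partners.

At the end, every piece of $T'$ is built, and every piece of $T$ is a branch with an empty fund. This is the required state. All tokens travel along the trees or along shortest paths between cells of the bounding box, so they stay in the box. If $v(o)=v'(o)$, this cell is covered by the first scaffold and is built from then on.
\end{proof}

\section{Distance-Sensitive Algorithm}\label{sec:pinch}

\subsection{Algorithm Overview}

To apply Lemma~\ref{lem:exchange} with $r=\delta$ we need $\lambda\delta$ spare tokens. Taking that many modules from the two configurations could increase their bottleneck distance in proportion, and then we would need still more. We avoid this circularity by \emph{pinching} both configurations toward the same cell $z$. Pinching does not increase distances, and it piles up tokens at $z$. It can be carried out by applications of Lemma~\ref{lem:exchange} with $r=d$, which need only a constant number of spare tokens. The algorithm thus has three phases: pinch the source, exchange it for the pinched target, and undo the pinching of the target.

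\subsection{Pinching Phase}

Fix a cell $z$, and define $\varphi(x)_i=x_i-\operatorname{sign}(x_i-z_i)$. This map moves each cell by at most $d$, and $\|\varphi(x)-\varphi(y)\|\le\|x-y\|$. In particular it preserves connectivity. Its iterates satisfy $\varphi^t(x)=z$ exactly when $\|x-z\|_\infty\le t$.

\begin{lemma}\label{lem:pinch}
Let $U$ be a configuration, let $o\in U$ minimize $\|o-z\|_\infty$, and let $\rho\ge1$ be an integer. Start with one token on each cell of $U$, and with $\lambda d$ spare tokens and the cursor at $o$. Then $O\big(\sum_{c\in U}\min\{\rho,\|c-z\|\}\big)$ stack steps lead to the multiset $\varphi^\rho(U)$, with the spare tokens and the cursor at $\varphi^\rho(o)$. No token leaves the bounding box of $U+z$.
\end{lemma}
\begin{proof}
For $t=0,\dots,\rho-1$, let $I_t=\{c\in U:\|c-z\|_\infty>t\}$. If $I_t$ is empty, nothing remains to be done. Otherwise apply Lemma~\ref{lem:exchange} with $r=d$ to the maps $\varphi^t$ and $\varphi^{t+1}$ on $I_t+o$. Any omitted token is at $z$. If there is one, then $o$ is at $z$ too, so both images are connected and $z$ stays occupied. The omitted tokens therefore do not affect the support. Round $t$ costs $O(|I_t|)$ steps, and $\sum_{t<\rho}|I_t|=\sum_{c\in U}\min\{\rho,\|c-z\|_\infty\}$.
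\end{proof}

\subsection{Exchange Phase}

\begin{lemma}\label{lem:stack}
Let $U$ and $U'$ be configurations with bottleneck distance at most an integer $r\ge1$, let $z\in U$, and put
\[
\sigma_0=\sum_{c\in U}\min\{r,\|c-z\|\}+\sum_{c\in U'}\min\{r,\|c-z\|\}.
\]
Then $O(\sigma_0)$ stack steps lead from $U$, with $\lambda d$ spare tokens and the cursor at $z$, to $U'$, with the spare tokens and the cursor at some cell of $U'$. No token leaves the bounding box of $U\cup U'$.
\end{lemma}
\begin{proof}
Let $\pi\colon U\to U'$ be a bijection that moves each cell by at most $r$, and let $\rho=(\lambda+1)r$. Apply Lemma~\ref{lem:pinch} to $U$ and to $U'$, at a cost of $O(\sigma_0)$. In both cases the spare tokens and the cursor end at $z$. By reversibility, it remains to transform $\varphi^\rho(U)$ into $\varphi^\rho(U')$.

Call $c\in U$ \emph{idle} if $\|c-z\|\le\lambda r$. For such a cell, $\varphi^\rho(c)=\varphi^\rho(\pi(c))=z$. If all cells are idle, we are done. Otherwise let $J$ be the set of cells that are not idle. Each of them contributes $r$ to $\sigma_0$, so $r|J|\le\sigma_0$. Since $U$ is connected, it has cells at each of the distances $0,1,\dots,\lambda r$ from $z$. Hence there are at least $\lambda r+1$ idle cells, and $\sigma_0\ge r^2$.

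Apply Lemma~\ref{lem:exchange} to $v=\varphi^\rho$ and $v'=\varphi^\rho\circ\pi$ on $J+z$, with $o=z$. The images are connected, and $\|v(c)-v'(c)\|\le r$. The tokens of $\lambda r$ other idle cells serve as the spare tokens. All remaining tokens wait at $z$, which stays occupied. The cost is $O(r(|J|+r))=O(\sigma_0)$.
\end{proof}

\subsection{Removing Assumptions}

It remains to supply the constant number of spare tokens and the courier's cargo.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\delta\ge1$. Then $\sigma\ge n-1$. Also $\sigma\ge\delta/2$, because some $c\in C$ and $c'\in C'$ are at distance at least $\delta$.

First suppose $n$ is bounded by a constant. Translate $C$ one unit at a time along a shortest path until it meets $C'$, which takes at most $\delta$ translations. Then reconfigure it into $C'$. Up to translation there are finitely many such tasks, so each takes $O(1)$ moves by~\cite[Theorem~1]{AAKKS}. Both claims of the theorem follow.

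Now let $j=\kappa+1+\lambda d$, and assume $n>2j+n_0$. Delete nonarticulate modules from $C$ one at a time. Let $V$ be the configuration after $\kappa+1$ deletions, and $U$ the configuration after $j$ deletions. Define $V'$ and $U'$ from $C'$ in the same way. At least $|U|-j\ge1$ pairs of a bottleneck matching survive in $U\times U'$. By Lemma~\ref{lem:hall}, the bottleneck distance of $U$ and $U'$ is at most $r=3\max\{\delta,j\}=O(\delta)$.

Replace $z$ by a nearest cell of $U\cup U'$. This at most doubles its distance to any cell of $U\cup U'$. By symmetry we may assume $z\in U$, and then $\sigma_0=O(\sigma)$. The $\lambda d$ tokens of $V\setminus U$ can be carried to any cell of $U$ in $O(n)$ stack steps, in the order in which they were deleted. The same holds for $V'\setminus U'$. So by Lemma~\ref{lem:stack}, $O(\sigma)$ stack steps lead from $V$ to $V'$ inside the bounding box of $C\cup C'$.

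Lemma~\ref{lem:leash} turns these into $O(\sigma)$ courier steps, during which the cargo has size $\kappa$ or $\kappa+1$. As the initial walk $P$, take a straight walk that begins $\kappa+1$ cells outside the bounding box of $V$ and ends at the courier's first position. It has length $O(n)$, and $\Phi(V,P)$ is defined. By Lemma~\ref{lem:courier}, $O(\sigma)$ moves transform $\Phi(V,P)$ into a configuration $X'\supseteq V'$. By Lemma~\ref{lem:jump}, $O(n)$ moves transform $C$ into $\Phi(V,P)$, and $O(n)$ moves transform $X'$ into $C'$. Each of the three sequences stays within distance $O(1)$ of the bounding box of $C\cup C'$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A move displaces one module by at most $2$, so every instance needs at least $W/2$ moves. Theorem~\ref{thm:main} is therefore optimal up to a constant factor on every instance with $W=\Omega(n\delta)$. This includes all translations: moving any configuration by a vector $t$ takes $\Theta(n\|t\|)$ moves.

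The next theorem shows that the bounds $O(nk)$ and $O(n\sqrt W)$ are tight as well. In particular, $O(n+W)$ moves do not always suffice.

\begin{theorem}\label{thm:lower}
For all integers $N\ge8$ and $1\le g\le N$, there are configurations of $n=8N-g$ modules with $k=g$, $\delta\le g$, and $W\le g^2$ that require $\Omega(ng)$ moves.
\end{theorem}
\begin{proof}
Let $S$ be the cycle of $8N$ cells of the $(x_1,x_2)$-plane with $\max\{|x_1|,|x_2|\}=N$. Let $G=\{(N,y):-g\le y<0\}$ and $G'=\{(N,y):0\le y<g\}$. Put $C=S\setminus G$ and $C'=S\setminus G'$. Matching $G'$ to $G$ by a translation gives the stated parameters.

Consider any sequence of moves from $C$ to $C'$, and project all cells to the $(x_1,x_2)$-plane. The \emph{depth} of a cell is $\max\{0,N-\max\{|x_1|,|x_2|\}\}$. The total depth of the modules starts at $0$ and changes by at most $1$ per move. If some module ever has depth more than $N/2$, then by connectivity at least $N/4$ modules have depth at least $N/4$, and we are done. So assume that no module ever enters the square $\max\{|x_1|,|x_2|\}<N/2$.

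Suppose some configuration contains a cycle with nonzero winding number about the origin. The cycle has length at most $n$, so its width and height add up to at most $4N-g/2$. Hence one of its four extreme coordinates falls short of $S$ by at least $g/8$; say $x_1\le N-g/8$ on the cycle. For each integer $y$ with $|y|<N/2$, the cycle also winds about $(0,y)$, so it contains a cell $(x,y)$ with $x>0$. That cell has depth at least $g/8$. The total depth is then $\Omega(Ng)$, and we are done.

Otherwise, on every configuration of the sequence, the polar angle has a real-valued lift $\theta$ that is continuous along adjacencies. It is unique up to adding a multiple of $2\pi$. The stationary modules of a move are connected, so we can choose consecutive lifts to agree on them. The old and new cells of the moving module are adjacent to equal or adjacent stationary modules. So each move changes the sum of $\theta$ over all modules by $O(1/N)$.

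On both $C$ and $C'$, the angle in $[0,2\pi)$ is such a lift. These angles are at least $7\pi/4$ on $G$ and at most $\pi/4$ on $G'$. The total change of the sum is therefore congruent, modulo $2\pi n$, to a number between $3\pi g/2$ and $2\pi g$. Since $n\ge7g$, its absolute value is at least $\pi g$. Thus there are $\Omega(Ng)$ moves.
\end{proof}

\section{Conclusions and Future Work}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine, up to constant factors, the worst-case number of moves in terms of $n$ and any one of $\delta$, $k$, and $W$. Several questions remain.

\begin{itemize}
\item Our algorithm is in-place only in the sense of a constant margin around the common bounding box. The algorithms of~\cite{AAKKS,AKS} also keep all but a constant number of modules inside the two individual boxes. Can Theorem~\ref{thm:main} be achieved under that restriction?
\item Our constants are large, and we have not bounded the computation time. Can the moves be produced in constant amortized time each, as in~\cite{AKS}?
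\item The assumption $d\ge3$ enters through the results quoted from~\cite{AAKKS} and through Lemmas~\ref{lem:hole} and~\ref{lem:emit}. We expect the theorem to hold in the plane, but have not proved it.
\item Minimizing the number of moves is log-APX-hard~\cite{parallel}. Is there a constant-factor approximation if an additive error of $O(n)$ is allowed?
\end{itemize}

\end{document}
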